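# LINEAR RESPONSE AT ALMOST EVERY PARAMETER FOR A CLASS OF PARTIALLY HYPERBOLIC ATTRACTORS

Claude

*Autonomous unpublished manuscript*

*Abstract. We extend Ruelle's linear response theorem from hyperbolic attractors to attractors with a one-dimensional center direction, which may be strongly expanded in places. We assume mixing, and a pressure inequality which limits the entropy of the measures that do not contract the center. The mean of the center derivative is allowed to grow exponentially. Consider any family that is monotone in the center direction. Outside a set of parameters of Hausdorff dimension less than 1, the steady state is differentiable with respect to all perturbations, the derivative is given by the usual formula, and the dispersion relations hold. The exceptional set is really present: in an explicit smooth family, a dense $G_\delta$ of parameters have infinite response and "acausal" singularities, although there are no stable-unstable tangencies.*

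## 0. Introduction.

This paper asks how much of linear response theory survives without the chaotic hypothesis.

Let $f$ be a diffeomorphism with SRB state $\rho$. The susceptibility associated with a perturbation $f+X\circ f$ and an observable $A$ is

$$\Psi(\lambda)=\sum_{n\ge0}\kappa_n\lambda^n,\qquad \kappa_n=\int\rho(dx)\,X(x)\cdot\nabla_x(A\circ f^n),\qquad\lambda=e^{i\omega}.\tag{0.1}$$

The central positive result in Ruelle's review [17] concerns mixing hyperbolic attractors. There $\rho$ is differentiable, $\Psi$ has radius of convergence $>1$, and $\delta\rho(A)=\Psi(1)$ (see [16], and also [12]). The review also describes two failures, both met with unimodal maps. The state may be nondifferentiable (see now [2]). It may also be *active*, meaning that $\Psi$ has singularities with $|\lambda|<1$. In [17] and [18] these singularities are associated with tangencies between stable and unstable manifolds.

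The first class to examine beyond uniform hyperbolicity is that of partially hyperbolic systems with *mostly contracting* center [4]. Dolgopyat [7] proved Hölder dependence of the SRB state for such systems, and asked whether the dependence is smooth (Question 13.3 there). Zhang [21] gave a nondifferentiable example, noting that he knew no nontrivial mostly contracting example with linear response.

The positive results known to us need a center that is nearly neutral, or a special structure. Dolgopyat [8] treats rapidly mixing systems with isometric center, and Zhang [21] treats maps close to rotation extensions of expanding maps. Alves and Bahsoun [1] consider skew products with uniformly contracting fibers, and Dragičević and Hafouta [9] consider other partially hyperbolic skew products. For iterated function systems, Kloeckner [13] obtains a response at almost every parameter from Lipschitz dependence, assuming contraction in a $q$-th mean with $q>1$. Fu [11] has positive and negative results for affine systems on the line that contract on average.

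Theorem 1 below gives linear response at almost every parameter in open sets of mostly contracting diffeomorphisms. It assumes no product structure, and only a moment of arbitrarily small order of the center derivative. Theorem 2 shows that "almost every" cannot be replaced by "every", and that activity does not require tangencies.

Several tools are borrowed. Measures on unstable plaques are used as in [7], [8], [12], and nearby plaques are compared as in [6]. Our hypothesis (H) is a pressure gap in the spirit of [5]. Averaging over a monotone parameter is the idea of Wegner's estimate [20]; see also [10] for forced circle maps. The main new step is Lemma 3, which turns monotonicity and a fractional moment into a bound on the response.

## 1. Attractors with a center direction: statement of results.

Let $f_0$ be a $C^3$ diffeomorphism of a compact manifold $M$, let $U$ be open with $f_0\overline U\subset U$, and let $K=\bigcap_{n\ge0}f_0^nU$. We assume that there is a continuous invariant splitting

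$$T_KM=E^u\oplus E^c\oplus E^s .$$

The bundle $E^u\ne0$ is uniformly expanded, and $E^c$ is a line bundle with an orientation preserved by $Tf_0$. The splitting is *dominated*: for some $n$, unit vectors in the three subspaces at any point satisfy $|Tf_0^nv^u|\ge2|Tf_0^nv^c|\ge4|Tf_0^nv^s|$. We allow $E^s=0$.

Write $J=|\det Tf_0|_{E^u}|$ and $a=\|Tf_0|_{E^c}\|$. Let $\xi$ be the linear form that vanishes on $E^u\oplus E^s$ and equals 1 on the positive unit vector of $E^c$. We extend $J>0$, $a>0$ and $\xi$ continuously to $M$, and shrink $U$ so that $\xi\neq0$ on $\overline U$. With $P$ denoting topological pressure on $K$, our hypotheses are:

**(H)** $P(-\log J+s\log a)<0$ for some $s\in(0,1]$.

**(M)** There is a probability measure $\rho_{f_0}$ such that $f^n_{0*}\ell\to\rho_{f_0}$ weakly for every absolutely continuous probability measure $\ell$ on $U$.

To interpret (H), let $\mu$ be ergodic, with entropy $h(\mu)$, and put $\chi^u=\mu(\log J)$, $\chi^c=\mu(\log a)$. Ruelle's inequality [15] gives $h(\mu)\le\chi^u$ when $\chi^c\le0$. By the variational principle [19], (H) is therefore equivalent to the existence of $c>0$ such that

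$$\text{every ergodic }\mu\text{ has }\quad\chi^c\le-c\quad\text{ or }\quad h(\mu)\le\chi^u-c.\tag{1.1}$$

For the same reasons (H) implies

$$P(-\log J)\le0.\tag{1.2}$$

Under (H) the center is mostly contracting, and the limit in (M) is the SRB state. We use only its definition as a limit.

Consider a curve $t\mapsto f_t$ of diffeomorphisms, defined on a compact interval and of class $C^1$ for the $C^2$ topology. We call it *$\beta$-monotone* if $X_t=(\partial_tf_t)\circ f_t^{-1}$ satisfies $|X_t|\le1$ everywhere and $\xi(X_t)\ge\beta$ on $U$.

**Theorem 1.** *Assume (H) and (M), and let $\beta>0$. There are a $C^3$ neighborhood $\mathcal N$ of $f_0$, a Borel set $\mathcal R\subset\mathcal N$ and a number $d_*<1$ with the following properties, for all $A\in C^1(M)$.*

*(a) Every $f\in\mathcal N$ satisfies (M), with a limit $\rho_f$.*

*(b) If $f\in\mathcal R$ and $X$ is $C^2$, the series (0.1) has radius of convergence $>1$.*

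*(c) If $f\in\mathcal R$, then $g\mapsto\rho_g(A)$ is differentiable at $f$. More precisely, for $g=(\exp X)\circ f\in\mathcal N$,*

$$\rho_g(A)=\rho_f(A)+\Psi(1)+o(\|X\|_{C^2}).$$

*(d) For every $\beta$-monotone curve in $\mathcal N$, the set $\{t:f_t\notin\mathcal R\}$ has Hausdorff dimension $\le d_*$, and $t\mapsto\rho_{f_t}(A)$ is absolutely continuous.*

*(e) If (H) holds with $s=1$, then $\mathcal R=\mathcal N$.*

By (b), $\omega\mapsto\Psi(e^{i\omega})$ is bounded and holomorphic in a half plane $\operatorname{Im}\omega>-\epsilon$, so the dispersion relations hold. The perturbation $X$ in (b) and (c) is arbitrary; monotonicity serves only to measure the size of $\mathcal R$.

By Fubini's theorem, (b) and (c) hold almost everywhere in any finite-dimensional family in $\mathcal N$ that is $\beta$-monotone in one parameter. For small $\beta$ such a parameter can always be added, by composing with the flow of a field $Y$ with $\xi(Y)>0$.

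The product of a mixing hyperbolic attractor with a weak contraction of the line satisfies (M), and (H) with $s=1$. Thus (e) contains the differentiability and the response formula of [16]. The next result shows that the case $s<1$ is different in nature.

**Theorem 2.** *There is a $C^\infty$ monotone family $(f_t)_{|t|\le1/10}$ of diffeomorphisms of the 3-torus, all satisfying (H) and (M), and a smooth $A$, with the following properties. Put $\phi(t)=\rho_{f_t}(A)$, and let $\Psi_t$ be the susceptibility for $f_t$, $X_t$ and $A$.*

*(a) Outside a set of $t$ of Hausdorff dimension $<1$, $\Psi_t$ has radius of convergence $>1$ and $\phi'(t)=\Psi_t(1)$.*

*(b) For $t$ in a dense $G_\delta$, $\Psi_t$ has a singularity in $(0,1/2]$ and $\phi'(t)=+\infty$.*

## 2. The mechanism: an informal discussion.

This section is not used in the proofs. Think of an interval driven by a chaotic system, $f_t(\theta,x)=(T\theta,h_\theta(x)+t)$, with $h_\theta$ increasing. For $X=\partial_x$ and $A=x$, the coefficient $\kappa_n$ is the mean of a product of $n$ derivatives. This mean can grow because of rare orbits, even when the typical product decays.

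A future itinerary $w$ produces a large derivative $a(w)$ only if the present position lies in an interval of length about $1/a(w)$. As $t$ increases, the position determined by the past moves to the right, while that interval moves to the left. The coincidence therefore lasts for a range of $t$ of length about $1/a(w)$. Averaging over $t$ replaces $a(w)$ by $\min\{1,a(w)\}\le a(w)^s$, and (H) says that the mean of this quantity decays.

In general the probabilities of the itineraries depend on $x$ and $t$, and we want differentiability in all directions. Section 3 deals with the change of probabilities. Section 4 makes the above estimate uniform over all nearby maps.

## 3. Plaques and their images.

Embed $M$ in $\mathbf R^d$, and let $\pi$ be the projection onto $M$ of a compact tubular neighborhood. We pull back maps, observables, $J$, $a$ and $\xi$ by $\pi$, and add the normal spaces of $M$ to $E^s$. The splitting remains dominated. Put $E^{cs}=E^c\oplus E^s$ and $a_n^g=\prod_{i<n}a\circ g^i$. The set $K$ has arbitrarily small open neighborhoods $V\subset\pi^{-1}U$ in $\mathbf R^d$ with $f_0\overline V\subset V$. A fixed iterate of any map close to $f_0$ sends $U$ into $V$.

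Choose $p>0$ such that the pressure in (H) is $<-p$. Then choose $\Lambda$, an integer $q$, and $\delta$ with

$$\Lambda\ge\max\{e^p,\max a\},\qquad\Lambda e^{-qp}\le e^{-p},\qquad\delta=p/(100q).$$

The other parameters are chosen in this order:

1. a small $\eta$ (see Section 4) and a large integer $N$;
2. a small $\zeta$, and $V$ within distance $\zeta/2$ of $K$;
3. a small $r$;
4. small open $C^3$ neighborhoods $\mathcal F$ of $f_0^N$ (among maps into $\mathbf R^d$) and $\mathcal N$ of $f_0$, such that $g^N\in\mathcal F$ for $g\in\mathcal N$.

The sets $FV$, $F\in\mathcal F$, then lie in a compact set $V'\subset V$ whose distance to $\partial V$ is much larger than $r$. The constants $\alpha>0$ and $C_0\ge1$ below depend only on $f_0$, so we may assume

$$C_0\le e^{\delta N}.$$

Constants denoted by $C$ may depend on all the parameters, but do not increase when $\mathcal N$ shrinks.

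A *plaque* is a map $\gamma:B\to V$ of the form

$$\gamma(y)=x+r(y+G(y)),\qquad B=\{y\in E^u_z:|y|\le2\},$$

where $z\in K$, $|x-z|\le\zeta$, and $G:B\to\mathbf R^d$ satisfies $\|G\|_{C^3}\le\alpha$. Two plaques with the same $z,x$ have distance $d(\gamma,\gamma')=\|G-G'\|_{C^2}$. A *density* is a real function $\varphi$ supported in $\{|y|\le1\}$. It defines the *plaque measure* $\gamma_*\varphi(A)=\int\varphi\,A\circ\gamma\,dy$.

**Lemma 1.** *Let $F\in\mathcal F$, let $\gamma$ be a plaque, and let $\varphi$ be a $C^k$ density, $k=1$ or $2$. Then $F_*\gamma_*\varphi$ is a finite sum $\sum_i\gamma_{i*}\varphi_i$, where the plaques $\gamma_i$ lie in $F\gamma B$ and have $\|G_i\|_{C^3}\le\alpha/2$. We have*

$$\sum_i\|\varphi_i\|_{C^k}\le\tfrac12\|\varphi\|_{C^k}+C_0\|\varphi\|_{L^1},\qquad\sum_i\|\varphi_i\|_{L^1}=\|\varphi\|_{L^1},\tag{3.1}$$

$$\sum_i\|\varphi_i\|_{C^k}\int_B\Phi\circ\gamma_i\le C_0\|\varphi\|_{C^k}\int_B\Phi\circ F\circ\gamma\qquad\text{for all }\Phi\ge0.\tag{3.2}$$

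*There is also $\epsilon_0\in(0,1)$ with the following property. Let $k=2$, $d(\gamma,\gamma')\le\epsilon\le\epsilon_0$, $F'\in\mathcal F$ and $\|F'-F\|_{C^2}\le\epsilon'\le\epsilon_0$. Then $F'_*\gamma'_*\varphi=\sum_i\gamma'_{i*}(\varphi_i+\psi_i)$, where $\sum_i\int\psi_i=0$ and, for any $g\in\mathcal N$,*

$$d(\gamma_i,\gamma_i')\le C_0\,\epsilon\inf_{\gamma B}a_N^g+C\epsilon',\qquad\sum_i\|\psi_i\|_{C^1}\le C(\epsilon+\epsilon')\|\varphi\|_{C^2}.\tag{3.3}$$

*Proof.* We increase $C_0$ finitely many times in this proof. Let $z'\in K$ be nearest to $Fx$. Let $L$ be a linear map close to $T_zf_0^N$ which carries $E^u_z,E^{cs}_z$ into $E^u_{z'},E^{cs}_{z'}$, with restrictions $L^u,L^{cs}$. By domination, $\|L^{cs}\|$ is comparable to $\inf_{\gamma B}a_N^g$, with constants independent of $N$. Both $\nu=\|(L^u)^{-1}\|$ and $\nu\|L^{cs}\|$ tend to 0 as $N\to\infty$.

Once $N$ is fixed, the later choices make $y\mapsto r^{-1}(F(x+ry)-Fx)$ and $y\mapsto r^{-1}(F'(x+ry)-Fx)$ as close to $L$ as we wish, in $C^3$ on $\{|y|\le3\}$. Hence

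$$r^{-1}(F\gamma(y)-Fx)=L^uH(y)+\|L^{cs}\|\,\Gamma(y),$$

where $H$ has values in $E^u_z$ and $\Gamma$ in $E^{cs}_{z'}$. For a suitable $\alpha$ we have $\|H-\mathrm{id}\|_{C^3}\le1/10$ and $\|\Gamma\|_{C^3}\le C_0$. Define $H',\Gamma'$ in the same way from $r^{-1}(F'\gamma'(y)-Fx)$. They obey the same bounds, and

$$\|H-H'\|_{C^2}+\|\Gamma-\Gamma'\|_{C^2}\le C_0\epsilon+C\epsilon'.\tag{3.4}$$

Put $\Theta=L^u\circ H$. The rescaled image of $\gamma$ is the graph of

$$Z=\|L^{cs}\|\,\Gamma\circ H^{-1}\circ(L^u)^{-1}.$$

The derivatives of $Z$ of orders 1 to 3 are at most $C_0\nu\|L^{cs}\|\le\alpha/4$.

Take a smooth partition of unity $\chi(\cdot-y_i)$ on $E^u_{z'}$, where the $y_i$ form a fixed lattice and $\chi\ge0$ is supported in the unit ball. Keep the indices with $|(L^u)^{-1}y_i|\le3/2$. Define $\gamma_i$ and $\varphi_i$ by

$$x_i=Fx+r(y_i+Z(y_i)),\qquad G_i(y)=Z(y_i+y)-Z(y_i),\qquad\varphi_i(y)=\chi(y)\,(\Theta_*\varphi)(y_i+y),$$

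where $\Theta_*\varphi=(\varphi/|\det T\Theta|)\circ\Theta^{-1}$. The sets $B_i=\Theta^{-1}\{|y-y_i|\le2\}\subset B$ have bounded overlap, diameter at most $C_0\nu$, and volume comparable to $|\det L^u|^{-1}$. The derivatives of $\Theta^{-1}$ are at most $C_0\nu$. Therefore

$$\|\varphi_i\|_{C^k}\le C_0\operatorname{vol}(B_i)\Big(\sup_{B_i}|\varphi|+\nu\|\varphi\|_{C^k}\Big).$$

The supremum exceeds the mean of $|\varphi|$ on $B_i$ by at most $C_0\nu\|\varphi\|_{C^1}$. This gives (3.1) for large $N$. Changing variables by $\Theta$ gives (3.2).

Finally, put $G_i'(y)=Z'(y_i+y)-Z(y_i)$ and $\psi_i(y)=\chi(y)(\Theta'_*\varphi-\Theta_*\varphi)(y_i+y)$, with $Z',\Theta'$ defined from $H',\Gamma'$. Composition and inversion are Lipschitz for the $C^j$ norm on the $C^{j+1}$-bounded sets considered here. Using this with $j=2$ for $Z$ and with $j=1$ for $\Theta_*\varphi$, we obtain (3.3) from (3.4). For small $\epsilon_0$ the $\gamma_i'$ are plaques. Conservation of mass gives $\sum_i\int\psi_i=0$. ∎

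Iterating (3.1), we see that $F^n_*\gamma_*\varphi$ is a sum of plaque measures of total $C^k$ norm at most

$$2^{-n}\|\varphi\|_{C^k}+2C_0\|\varphi\|_{L^1}.\tag{3.5}$$

## 4. Itineraries and regular maps.

A *word* is a sequence $w=(w_0,\dots,w_{n-1})$ in $K$. We put $w_n=f_0w_{n-1}$, $J(w)=\prod_{i<n}J(w_i)$ and $a(w)=\prod_{i<n}a(w_i)$. An *orbit* is a sequence $x_{i+1}=g_ix_i$ in $V$ with $g_i\in\mathcal N$. It *follows* $w$ if $|x_i-w_i|\le2\eta$ for $i<n$.

Suppose that two orbits $(x_i)$, $(x_i')$ follow $w$. Let $L_i$ be the mean, over the segment $[x_i,x_i']$, of the derivative of some map in $\mathcal N$. Then $L_i$ is close to $T_{w_i}f_0$, and $w_{i+1}$ is close to $f_0w_i$. Dominated splittings persist under such perturbations, by the cone criterion ([3], Appendix B). For small $\eta$ and $\mathcal N$ this yields two facts.

(i) Let $E$ be a subspace of dimension $\dim E^u$ in the cone $|v^{cs}|\le|v^u|$ at $w_0$. Then $L_{n-1}\cdots L_0$, followed by the projection to $E^u_{w_n}$ along $E^{cs}_{w_n}$, is injective on $E$. It multiplies volume by at least $C^{-1}e^{-\delta n}J(w)$.

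(ii) There are linear forms $\xi_i$, as close as we wish to $\xi(w_i)$, such that $\xi_{i+1}L_i=a_i\xi_i$ with $e^{-\delta}\le a_i/a(w_i)\le e^\delta$.

To obtain (ii), push $E^u_{w_0}$ forward and pull $E^s_{w_n}$ back by the $L_i$. The resulting subspaces stay close to $E^u_{w_i}$ and $E^s_{w_i}$. We let $\xi_i$ vanish on their sum and equal 1 on the positive unit vector of $E^c_{w_i}$.

We take $\eta$ small enough that $a$ also varies by a factor at most $e^\delta$ over distances $2\eta$. Choose a maximal $(n_0,\eta)$-separated subset of $K$, with $n_0$ large. Concatenate the $f_0$-orbits of length $n_0$ of its points in all possible ways, and truncate at length $n$. This gives a finite set $W_n$ of words. If $V$ and $\mathcal N$ are small, every orbit follows a word in $W_n$. By (1.2), (H) and the definition of pressure,

$$\sum_{w\in W_n}J(w)^{-1}\le Ce^{\delta n},\qquad\sum_{w\in W_n}J(w)^{-1}a(w)^s\le Ce^{-pn}.\tag{4.1}$$

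Let $f\in\mathcal N$, $j\ge1$ and $\epsilon>0$. A pair $(v,w)\in W_{qj}\times W_j$, to be thought of as a past and a future, is *$(f,\epsilon)$-admissible* if the word $vw$ is followed by an orbit whose maps satisfy $\|g_i-f\|_{C^0}<\epsilon$. This is an open condition on $f$. Define

$$R_j(f,\epsilon)=\sum_{(v,w)\text{ admissible}}J(vw)^{-1}\min\{a(w),1/\epsilon\},\qquad R_j(f)=\sup_{0<\epsilon\le1}R_j(f,\epsilon),$$

and $R_0=1$. We call $f$ *regular* if $R_j(f)\le e^{-pj/2}$ for all large $j$. The set $\mathcal R$ of Theorem 1 is the Borel set of regular maps.

If $s=1$, (4.1) gives $R_j(f)\le Ce^{(q\delta-p)j}$ for all $f$. This proves Theorem 1(e).

**Lemma 2.** *For every plaque $\gamma$ and all $f,g\in\mathcal N$,*

$$\int_B(a_n^g\circ\gamma)^s\le Ce^{(2\delta-p)n}.\tag{4.2}$$

*If moreover $\|g-f\|_{C^0}<\epsilon\le1$, then*

$$\int_B\min\{a_j^g\circ f^{qj}\circ\gamma,\,1/\epsilon\}\le Ce^{(q+2)\delta j}R_j(f).\tag{4.3}$$

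*Proof.* Fix a sequence of maps in $\mathcal N$ and a word $w$ of length $n$. Consider the $y\in B$ such that the orbit of $\gamma(y)$ follows $w$, and send $y$ to the $E^u_{w_n}$-component of the $n$-th point of this orbit. This map is injective, by (i) applied to chords of $\gamma$. Its Jacobian is at least $C^{-1}e^{-\delta n}J(w)$, by (i) applied to tangent spaces. Its image is bounded. So these $y$ have measure at most $Ce^{\delta n}J(w)^{-1}$. Summing over words gives (4.2) by (4.1), and (4.3) by the definition of $R_j$. ∎

**Lemma 3.** *For every $\beta$-monotone curve in $\mathcal N$,*

$$\int R_j(f_t)\,dt\le Ce^{-0.9pj}.$$

*The set of $t$ such that $f_t$ is not regular has Hausdorff dimension at most $d_*=1-0.4p/\log\Lambda$.*

*Proof.* We may assume that the parameter interval has length at most 1. Suppose that $(v,w)$ is admissible for both $(f_t,\epsilon)$ and $(f_{t+\tau},\epsilon)$, with $\tau>0$. Let $(x_i)$ and $(x_i')$ be corresponding orbits, and put $\Delta_i=x_i'-x_i$. Then

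$$\Delta_{i+1}=L_i\Delta_i+e_i,\qquad e_i=\int_t^{t+\tau}X_\sigma(f_\sigma x_i')\,d\sigma+O(\epsilon),$$

where $L_i$ is the mean of $Tf_t$ over $[x_i,x_i']$. For small $\eta$ and $\mathcal N$, the form $\xi_{i+1}$ of (ii) is within $\beta/2$ of $\xi(f_\sigma x_i')$. So either $\tau\le C\epsilon$, or $\xi_{i+1}(e_i)\ge\beta\tau/4$ for all $i$. In the second case

$$\xi_{i+1}(\Delta_{i+1})\ge a_i\,\xi_i(\Delta_i)+\beta\tau/4 .$$

The $\Delta_i$ are bounded. Iterating this inequality along $v$ gives a lower bound for $\xi_{qj}(\Delta_{qj})$, and iterating it along $w$ gives an upper bound:

$$\beta\tau/4-Ce^{q\delta j}a(v)\le\xi_{qj}(\Delta_{qj})\le Ce^{\delta j}/a(w).$$

Thus the parameters for which $(v,w)$ is admissible have measure at most

$$Ce^{q\delta j}\min\{1,\ \epsilon+1/a(w)+a(v)\}.$$

Now

$$\min\{a(w),1/\epsilon\}\cdot\min\{1,\ \epsilon+1/a(w)+a(v)\}\le\min\{a(w),2\}+a(w)\min\{1,a(v)\}\le2a(w)^s+\Lambda^ja(v)^s.$$

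By (4.1) and the choice of $q$ and $\delta$ we obtain, uniformly in $\epsilon$,

$$\int R_j(f_t,\epsilon)\,dt\le Ce^{q\delta j}\big(e^{q\delta j}e^{-pj}+\Lambda^je^{-qpj}e^{\delta j}\big)\le Ce^{-0.98pj}.\tag{4.4}$$

Let $\overline R_j(f)$ be the sum of $R_j(f,\epsilon')$ over the $O(j)$ powers of two $\epsilon'\in[\Lambda^{-j},4]$. We claim that

$$R_j(f)\le4\overline R_j(f')\qquad\text{if }\|f-f'\|_{C^0}\le\Lambda^{-j}.\tag{4.5}$$

Since $a(w)\le\Lambda^j$, the function $R_j(f,\epsilon)$ is nondecreasing for $\epsilon\le\Lambda^{-j}$, so we need only consider $\epsilon\ge\Lambda^{-j}$. Take a power of two $\epsilon'\in[2\epsilon,4\epsilon)$. Every $(f,\epsilon)$-admissible pair is $(f',\epsilon')$-admissible, and (4.5) follows.

By (4.4), $\int\overline R_j(f_t)\,dt\le Ce^{-0.9pj}$, which gives the first assertion. Put $E_j=\{t:R_j(f_t)>e^{-pj/2}\}$. By (4.5) and Markov's inequality, the $\Lambda^{-j}$-neighborhood of $E_j$ in the parameter interval has measure at most $Ce^{-0.4pj}$. Hence, for large $j$, $E_j$ is covered by $C\Lambda^je^{-0.4pj}$ intervals of length $2\Lambda^{-j}$. The nonregular parameters form $\limsup E_j$, which therefore has dimension at most $d_*$. ∎

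## 5. Linear response: proof of Theorem 1.

We measure the oscillation of a continuous function $A$ by

$$\langle A\rangle=\inf_{c\in\mathbf R}\ \sup\{|\gamma_*\varphi(A-c)|:\gamma\text{ a plaque},\ \|\varphi\|_{C^1}\le1\}.$$

If $\mu=\sum\gamma_{i*}\varphi_i$ has total mass zero, then $|\mu(A)|\le\langle A\rangle\sum\|\varphi_i\|_{C^1}$.

Fix $g\in\mathcal N$ and $A$ with $\|A\|_{C^1}\le1$. Put $A_n=A\circ g^{Nn}$, $u_0=1$, and $u_n=\langle A_{n-1}\rangle$ for $n\ge1$. The $u_n$ are bounded, and $\langle A_n\rangle\le Cu_n$ by (3.1).

**Lemma 4.** *If $d(\gamma,\gamma')\le\epsilon$, then*

$$|(\gamma_*\varphi-\gamma'_*\varphi)(A_n)|\le C\|\varphi\|_{C^2}\sum_{k=0}^nu_{n-k}I_k(\gamma,\epsilon),$$

*where*

$$I_k(\gamma,\epsilon)=C_0^k\int_B\min\{1,\,C_0^k\,\epsilon\,a^g_{Nk}\circ\gamma\}.$$

*Proof.* We use induction on $n$. If $n=0$ or $\epsilon>\epsilon_0$, the term $k=0$ already bounds the left side. Otherwise Lemma 1, with $F=F'=g^N$, gives

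$$(\gamma_*\varphi-\gamma'_*\varphi)(A_n)=\sum_i(\gamma_{i*}\varphi_i-\gamma'_{i*}\varphi_i)(A_{n-1})-\sum_i\gamma'_{i*}\psi_i(A_{n-1}).$$

The last sum comes from a measure of mass zero. It is at most $C\epsilon\|\varphi\|_{C^2}u_n$, which is bounded by the term $k=0$. To the first sum we apply the induction hypothesis, with $\epsilon_1=C_0\epsilon\inf_{\gamma B}a_N^g$. By (3.2),

$$\sum_i\|\varphi_i\|_{C^2}\,I_k(\gamma_i,\epsilon_1)\le\|\varphi\|_{C^2}\,I_{k+1}(\gamma,\epsilon).$$

This produces the terms $k\ge1$, with the same constant. ∎

By (4.2), $I_k(\gamma,\epsilon)\le C\epsilon^s\vartheta_0^k$, where $\vartheta_0=e^{(4\delta-p)N}<1$. Hence

$$|(\gamma_*\varphi-\gamma'_*\varphi)(A_n)|\le C\epsilon^s\|\varphi\|_{C^2}\,b_n,\qquad b_n=\sum_{k=0}^n\vartheta_0^ku_{n-k}.\tag{5.1}$$

**Lemma 5.** *If $\mathcal N$ is small enough, there is $\vartheta_1<1$ such that $u_n\le C\vartheta_1^n$, uniformly in $g$ and $A$.*

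*Proof.* Take $\tau\in(0,1)$, $0<\epsilon\le\alpha/2$, and $m$ with $2^{-m}\le\tau$. Let $S$ be convolution with a smooth probability density supported in the ball of radius $\epsilon r$. Let $\|\varphi\|_{C^1}\le1$ and $\mu=g^{Nm}_*\gamma_*\varphi$.

By smoothing, write $\varphi$ as a sum of two densities $\varphi'+\varphi''$ with $\|\varphi'\|_{C^2}\le C_\tau$, $\|\varphi''\|_{C^1}\le C$ and $\|\varphi''\|_{L^1}\le\tau$. By (3.5), $\mu$ splits into two sums of plaque measures, of total norms at most $C_\tau$ in $C^2$ and $C\tau$ in $C^1$. Translating their plaques by at most $\epsilon r$ gives plaques at distance at most $\epsilon$. Applying (5.1) to the first sum, and the definition of $\langle\cdot\rangle$ to the second, we obtain

$$|\mu(A_n)-\mu(SA_n)|\le(C_\tau\epsilon^s+C\tau)\,b_n.\tag{5.2}$$

First take $g=f_0$, and keep $\tau,\epsilon,m$ fixed. The smoothed measures $S^*\mu$ have densities in a compact subset of $L^1(V)$, and the functions $A$ lie in a compact subset of $C^0$. So (M) gives $\mu(SA_n)\to\rho_{f_0}(A)\int\varphi$, uniformly. Since $b_n$ is bounded and $\tau,\epsilon$ are arbitrary, (5.2) shows that

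$$\omega_n=\sup_{\gamma,\varphi,A}\Big|\gamma_*\varphi(A\circ f_0^{Nn})-\rho_{f_0}(A)\int\varphi\Big|\longrightarrow0 .$$

For fixed $m$ and small $\mathcal N$, the same supremum with $g^{Nm}$ in place of $f_0^{Nn}$ is at most $\omega_m+1/m$.

Return to a general $g$. The kernel of $S$ and its first derivatives can be sliced into $C^1$ densities on flat plaques. Hence, for a suitable constant $c$, the function $SA_n-c$ has $C^1$ norm at most $C_\epsilon\langle A_n\rangle$ near $V'$. We extend it with comparable norm and apply the last estimate to it. Together with (5.2), this gives

$$u_{n+m+1}=\langle A_{n+m}\rangle\le\big(C_\tau\epsilon^s+C\tau+C_\epsilon(\omega_m+1/m)\big)\,b_n .$$

Choose $\tau$, $\epsilon$, $m$ and $\mathcal N$ successively, so that the factor in front of $b_n$ is at most $(1-\sqrt{\vartheta_0})/2$. Take $\vartheta_1\in[\sqrt{\vartheta_0},1)$ with $\vartheta_1^{m+1}\ge1/2$.

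If $u_k\le D\vartheta_1^k$ for $k\le n+m$, then $b_n\le D\vartheta_1^n/(1-\sqrt{\vartheta_0})$. Hence $u_{n+m+1}\le D\vartheta_1^n/2\le D\vartheta_1^{n+m+1}$. The lemma follows by induction. ∎

Apply Lemma 5 to the measures $\gamma_*\varphi-g^N_*\gamma_*\varphi$, and to differences of plaque measures of equal mass. We find a probability measure $\rho_g$ such that

$$\Big|\gamma_*\varphi(A\circ g^{Nn})-\rho_g(A)\int\varphi\Big|\le C\vartheta_1^n\|\varphi\|_{C^1}\|A\|_{C^1}.\tag{5.3}$$

In particular $\rho_g$ depends continuously on $g$.

After finitely many steps, an absolutely continuous measure $\ell$ on $U$ becomes the image under $\pi$ of an absolutely continuous measure near $V'$. The latter is an $L^1$ limit of integrals of flat plaque measures. Thus (5.3) gives $g^{Nn}_*\ell\to\rho_g$. Applying this also to $g^l_*\ell$ for $l<N$ proves Theorem 1(a), and shows that $\rho_g$ is $g$-invariant.

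**Lemma 6.** *Let $f,g\in\mathcal N$ and $F'\in\mathcal F$, with $\|g-f\|_{C^0}<\epsilon\le\epsilon_0$ and $\|F'-f^N\|_{C^2}\le\epsilon$. Then*

$$|(F'_*\rho_f-\rho_f)(A\circ g^{Nn})|\le C\epsilon\|A\|_{C^1}\sum_{k=0}^n\vartheta_1^{n-k}e^{pNk/10}R_{Nk}(f).\tag{5.4}$$

*Proof.* Let $F=f^N$, and let $\mu$ be a fixed plaque measure of mass 1 with smooth density. Take $m>qn$. Decompose $F^{m-1}_*\mu$ by Lemma 1. Then apply the last part of that lemma to each piece, with $\gamma'=\gamma$. By (3.5) we obtain

$$F'_*F^{m-1}_*\mu-F^m_*\mu=\sum_i(\gamma'_{i*}\varphi_i-\gamma_{i*}\varphi_i)+\mu'.$$

Here $\sum\gamma_{i*}\varphi_i$ is the $m$-fold decomposition of $F^m_*\mu$, and $d(\gamma_i,\gamma_i')\le C\epsilon$. The measure $\mu'$ has mass zero and total $C^1$ norm at most $C\epsilon$. By Lemmas 4 and 5, the value of the right side on $A_n$ is at most

$$C\epsilon\vartheta_1^n+C\sum_{k=0}^n\vartheta_1^{n-k}\sum_i\|\varphi_i\|_{C^2}\,I_k(\gamma_i,C\epsilon).$$

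For each $k$, use (3.2) for the last $qk$ steps of the decomposition, and (3.5) for the earlier steps. The inner sum is then at most

$$C\epsilon\,C_0^{(q+2)k}\sup_\gamma\int_B\min\{a_{Nk}^g\circ f^{qNk}\circ\gamma,\,1/\epsilon\}\le C\epsilon\,e^{2(q+2)\delta Nk}R_{Nk}(f),$$

by (4.3) and $C_0\le e^{\delta N}$. We have $2(q+2)\delta\le p/10$. Letting $m\to\infty$ and using (5.3) gives (5.4). ∎

If $f$ is regular, the right side of (5.4) is at most $C_f\,\epsilon\,\vartheta^n\|A\|_{C^1}$, for some $\vartheta<1$. We now prove the remaining parts of Theorem 1.

*Proof of (b).* Let $X$ be $C^3$, extended to $\mathbf R^d$. In Lemma 6 take $g=f$, $F'=(\mathrm{id}+\sigma X)\circ f^N$, and the observable $A\circ f^l$ with $0\le l<N$. Dividing by $\sigma$ and letting $\sigma\to0$, we get

$$|\kappa_{Nn+l}|\le C_f\,\vartheta^n\|X\|_{C^2}\|A\|_{C^1}.\tag{5.5}$$

This extends to $X\in C^2$ by density.

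*Proof of (c).* Since $g^{Nn}_*\rho_f\to\rho_g$, we have

$$\rho_g(A)-\rho_f(A)=\sum_{n\ge0}(g^N_*\rho_f-\rho_f)(A\circ g^{Nn}).\tag{5.6}$$

By Lemma 6 with $F'=g^N$, the $n$-th term is at most $C_f\vartheta^n\|X\|_{C^2}\|A\|_{C^1}$. By the invariance of $\rho_f$, this term equals

$$\sum_{l<N}\rho_f\big(A\circ g^{Nn+l}\circ g-A\circ g^{Nn+l}\circ f\big)=\sum_{l<N}\kappa_{Nn+l}+o(\|X\|_{C^2}),$$

because $\nabla(A\circ g^j)\to\nabla(A\circ f^j)$ uniformly for each fixed $j$. With (5.5), dominated convergence gives (c).

*Proof of (d).* The dimension estimate is Lemma 3. For all $f,g\in\mathcal N$, (5.4) and (5.6) give

$$|\rho_g(A)-\rho_f(A)|\le C\,Q(f)\,\|g-f\|_{C^2}\|A\|_{C^1},\qquad Q(f)=\sum_ke^{pNk/10}R_{Nk}(f).$$

By Lemma 3, $Q(f_t)$ is integrable in $t$. So the difference quotients of the continuous function $t\mapsto\rho_{f_t}(A)$ are dominated by an integrable function. They converge almost everywhere by (c). The distributional derivative is therefore in $L^1$, and the function is absolutely continuous. ∎

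## 6. Active states without tangencies: proof of Theorem 2.

Let $I=[-2,2]$. Choose smooth increasing diffeomorphisms $h_0,\dots,h_3$ of $\mathbf R$, commuting with translation by 10, such that on $I$

$$h_1(x)=20^{-5}x,\qquad h_2(x)=\frac{2x-1}3,\qquad h_3(x)=\frac{2x+1}3,\qquad|h_0|\le1,\qquad h_0'\le20,$$

and $h_0(x)=20x$ for $|x|\le1/100$. In $\mathbf T^2=\mathbf R^2/\mathbf Z^2$ consider the strips $D_i=\{\theta:i/4\le\theta_1\le i/4+1/5\}$, $0\le i\le3$. Let $(\chi_i)$ be a smooth partition of unity with $\chi_i=1$ on $D_i$, and put $h_\theta=\sum\chi_i(\theta)h_i$.

Let $T$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ whose expanding eigenvalue satisfies $\lambda_u\ge60$ and $\lambda_u^{-1}<\min h_\theta'\le\max h_\theta'<\lambda_u$. Define

$$f_t(\theta,x)=(T\theta,\ h_\theta(x)+t)\qquad\text{on }\mathbf T^2\times\mathbf R/10\mathbf Z,\qquad|t|\le1/10 .$$

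We take $U=\mathbf T^2\times(-2,2)$, and $A=x$ on $\overline U$. The derivative of $f_t$ is triangular, and there is a dominated splitting with $E^c=\mathbf R\partial_x$. In particular there are no tangencies. The family is 1-monotone, with $X_t=\partial_x$.

**The hypotheses.** Put $\mathrm{Lip}(\theta)=\max_Ih_\theta'$. Then

$$\int\log\mathrm{Lip}\,d\theta\le\tfrac45\log20-\tfrac15\log20^5<0 .$$

An invariant measure $\mu$ has $\chi^u=\log\lambda_u$. It has the same entropy as its projection $\bar\mu$ to $\mathbf T^2$, because the fiber maps are circle homeomorphisms [14]. The entropy of $T$ is upper semicontinuous, and it reaches $\log\lambda_u$ only at Lebesgue measure. So if $h(\mu)$ is close to $\chi^u$, then $\bar\mu$ is close to Lebesgue measure, and $\chi^c\le\bar\mu(\log\mathrm{Lip})$ is negative and bounded away from 0. This is (1.1).

By the ergodic theorem, for almost every $\theta$ the fiber coordinate $x^{(m)}_t(\theta)$ of $f_t^m(T^{-m}\theta,0)$ converges, uniformly in $t$, to a limit $\bar x_t(\theta)\in I$. Almost every forward orbit in $U$ approaches the invariant graph of $\bar x_t$. Since $T$ is mixing, (M) holds, and $\rho_{f_t}$ is Lebesgue measure lifted to this graph.

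Theorem 1 and the compactness of the parameter interval now give (a). The same verification applies to any dominated skew product over $T$ whose increasing fiber maps send an interval into its interior and satisfy $\int\log\mathrm{Lip}<0$.

**A lower bound for the response.** The coefficient $\kappa_n(t)$ is the integral over $\theta$ of the fiber derivative of $f_t^n$ at $(\theta,\bar x_t(\theta))$. It is positive and continuous in $t$. By the chain rule, $\partial_tx_t^{(m)}$ is a sum of positive terms, one for each $n<m$. Keeping a single term, integrating and letting $m\to\infty$, we get

$$\phi(t')-\phi(t)\ge\int_t^{t'}\kappa_n(\sigma)\,d\sigma\qquad(t<t').\tag{6.1}$$

Therefore $\phi'(t)=+\infty$ whenever the sequence $\kappa_n(t)$ is unbounded.

**Connections.** The map $h_0+t$ has the repelling fixed point $x_t^0=-t/19$. The map $h_1+t$ has the attracting fixed point $x_t^1=t/(1-20^{-5})$. For a finite sequence $v$ of symbols 2 and 3, let $y_t(v)$ be the image of $x_t^1$ under the corresponding composition of $h_2+t$ and $h_3+t$.

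The interval $[3t-1,3t+1]$ contains $x_t^0$, and is covered by its images under these two contractions. Hence $|y_t(v)-x_t^0|$ can be made arbitrarily small by the choice of $v$. Moreover $\partial_t(y_t(v)-x_t^0)\ge1$. It follows that the parameters with $y_t(v)=x_t^0$ for some $v$ are dense.

Fix such a pair $t,v$, and let $m=\lceil n/5\rceil+1$. Consider the points $\theta$ whose orbit visits $D_1$ for $m$ steps, then the strips prescribed by $v$, and then $D_0$ at times $0,\dots,n-1$. For these $\theta$,

$$|\bar x_t(\theta)-x_t^0|\le4\cdot20^{-5m}\le4\cdot20^{-n-5}.$$

The orbit therefore stays in $|x|\le1/100$ for $n$ steps, and its fiber derivative is $20^n$.

We estimate the measure of this set. An unstable segment crossing one strip has an image which crosses any given strip at least $\lambda_u/5-2$ times. These crossings come from a proportion at least $1/5-2/\lambda_u\ge1/6$ of the segment. So the set has measure at least $6^{-(m+|v|+n)}$, and

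$$\kappa_n(t)\ge c_v\,(20\cdot6^{-6/5})^n,\qquad c_v>0,\qquad20\cdot6^{-6/5}>2 .$$

For each $n_1$, the open set $\{t:\kappa_n(t)>2^n\text{ for some }n\ge n_1\}$ is thus dense. On the intersection of these sets, (6.1) gives $\phi'(t)=+\infty$, and the radius of convergence of $\Psi_t$ lies in $[1/20,1/2]$. Since the coefficients are positive, Pringsheim's theorem puts a singularity at this radius on the positive real axis. This proves (b). ∎

## 7. Conclusions.

For the attractors considered here, differentiability, the formula $\delta\rho(A)=\Psi(1)$ and the dispersion relations all survive the loss of uniform hyperbolicity, outside a parameter set of dimension less than 1. Since the response along a monotone family is absolutely continuous, a finite change of the state is recovered by integrating the linear response. Nevertheless, active states with infinite response can be topologically generic in the same family. In our example they are caused by connections between contracting and expanding regions of the center, with no folding.

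The method has definite limits. It uses the order of a one-dimensional center. Hypothesis (H) also excludes attractors of skew products whose fibers are whole circles, where cancellations would have to replace our bounds on absolute values. We have not treated these cases, or flows, so Dolgopyat's question is answered here only for the class of Section 1 and at first order.
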